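\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\cG}{\mathcal G}
\newcommand{\sm}{\setminus}

\title{Graphs with no induced subdivision of $K_4$ are 4-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every graph with no induced subdivision of $K_4$ is 4-colorable, as conjectured by L\'ev\^eque, Maffray and Trotignon in 2012. The bound is best possible, and the best previous bound was 8. We deduce the result from a conjecture of Trotignon, which we also prove: if such a graph has no induced prism, $K_{3,3}$ or $K_{2,2,2}$, then it has a vertex of degree at most three.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. An \emph{ISK4} of a graph is an induced subgraph that is a subdivision of $K_4$ (possibly $K_4$ itself). A graph is \emph{ISK4-free} if it has no ISK4. L\'ev\^eque, Maffray and Trotignon~\cite{LMT} conjectured that every ISK4-free graph is 4-colorable.

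\paragraph{Previous results.}
Scott showed that ISK4-free graphs have bounded chromatic number (see~\cite{LMT}). Le~\cite{Le} proved the bound 24. Chen, Chen, Cui, Feng and Liu~\cite{C8} lowered it to 8, which was the best general bound.

The conjecture was also known for several subclasses. An ISK4-free graph is 3-colorable if it has no induced wheel~\cite{LMT}, if it has girth at least five (Trotignon and Vu\v{s}kovi\'c~\cite{TV}), or if it has no triangle (Chudnovsky, Liu, Schaudt, Spirkl, Trotignon and Vu\v{s}kovi\'c~\cite{CLSSTV}). For ISK4-free graphs with no induced diamond or bowtie, Chen et al.~\cite{Cdb} proved the bound 4, and Liu, Sun and Wang~\cite{LSW} proved the bound 3. Most recently, Cui and Lan~\cite{CL} proved the conjecture for diamond-free graphs.

\paragraph{New results.}
We prove the conjecture in full.

\begin{theorem}\label{thm:color}
Every ISK4-free graph is 4-colorable.
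\end{theorem}

A \emph{prism} consists of two disjoint triangles and three disjoint paths joining them, with no other edges. Let $\cG$ be the class of ISK4-free graphs with no induced prism, $K_{3,3}$ or $K_{2,2,2}$. Trotignon conjectured that every graph in $\cG$ has a vertex of degree at most three (see \cite[Conjecture~1.3]{Le}). As noted in~\cite{Le}, this implies Theorem~\ref{thm:color}. We prove it in a slightly stronger form.

\begin{theorem}\label{thm:degree}
Every graph in $\cG$ with at least two vertices has at least two vertices of degree at most three. In particular, the graphs in $\cG$ are 3-degenerate and 4-choosable.
\end{theorem}

Adding a universal vertex to a triangle-free graph in $\cG$ gives a graph in $\cG$, since $K_4$ is the only excluded graph with a universal vertex. Applied to a 5-cycle, this shows that the bounds on the chromatic number and on the degree are optimal. It also shows that Theorem~\ref{thm:degree} contains the result of~\cite{CLSSTV} that triangle-free graphs in $\cG$ have a vertex of degree at most two. We do not use that result. The proof of Theorem~\ref{thm:degree} is self-contained, and Theorem~\ref{thm:color} additionally uses only decomposition lemmas from~\cite{LMT} and Vizing's theorem.

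\paragraph{Method.}
We follow the strategy that Aboulker, Radovanovi\'c, Trotignon and Vu\v{s}kovi\'c~\cite{ARTV} used for chordless and propeller-free graphs. They take an \emph{extreme decomposition}, that is, a cutset with one side as small as possible, show that this side is simple, and find vertices of small degree there. To make the induction work they look for two such vertices, or two flat edges, rather than one (see \cite[Theorem~2.6 and Section~5]{ARTV}).

Our cutsets are neighborhoods of connected sets, and they can be arbitrarily large. We shrink one side as far as possible subject to its containing a cycle. Every vertex of the cutset then has a neighbor on every cycle of that side. By induction, two vertices of the cutset have at most three neighbors there. This leaves two simple configurations, one built on a tree and one on a graph with a single cycle. We exclude both within the same induction.

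\section{Preliminaries}

We identify a set of vertices with the subgraph that it induces. Connected sets are nonempty. For a set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$. Triangles count as induced cycles. A vertex is \emph{low} in a graph if it has degree at most three in that graph.

Let $Z$ be connected and let $c,d\in N(Z)$ be distinct. A \emph{$Z$-link} between $c$ and $d$ is an induced path from $c$ to $d$ with interior in $Z$. One always exists. It is the edge $cd$ if $c$ and $d$ are adjacent.

No subdivision of $K_{3,3}$ or of a prism belongs to $\cG$. Indeed, if an edge of $K_{3,3}$, or an edge of a triangle of the prism, has been subdivided, then deleting the new vertices on that edge leaves an ISK4. Otherwise the graph is $K_{3,3}$ or a prism.

The following lemma is standard (compare the confluences of~\cite{Le}).

\begin{lemma}\label{lem:min}
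Let $W$ be a minimal connected set containing three given vertices. Then $W$ is a path, a subdivision of $K_{1,3}$, or a triangle with three disjoint paths (possibly of length zero) starting at its vertices. Every vertex of degree one in $W$ is one of the given vertices.
\end{lemma}

\begin{proof}
Let $P$ be a shortest path in $W$ joining two of the given vertices. It avoids the third. Let $Q$ be a shortest path in $W$ from the third to a vertex $q$ with a neighbor in $P$. By minimality $W=P\cup Q$. If $q$ had two nonadjacent neighbors in $P$, we could delete the vertices of $P$ between them. So $q$ has one neighbor or two adjacent neighbors in $P$, and the lemma follows.
\end{proof}

Let $C$ be an induced cycle. A \emph{tripod on $C$} is a connected set $J$, disjoint from $C$, such that there are exactly three edges between $J$ and $C$, and their ends on $C$ are distinct. Their ends in $J$ need not be distinct. The next lemma is a variant of the fact, used in~\cite{CLSSTV}, that no vertex of an ISK4-free graph is linked to a hole. We use it throughout, usually without reference.

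\begin{lemma}\label{lem:tripod}
A graph in $\cG$ has no tripod on any induced cycle.
\end{lemma}

\begin{proof}
Suppose that $J$ is a tripod on $C$, with ends $x_1,x_2,x_3$ on $C$. Take the graph on $J\cup\{x_1,x_2,x_3\}$ and delete the edges among the $x_i$, so that each $x_i$ has degree one. Apply Lemma~\ref{lem:min} in this graph to a minimal connected set $W$ containing the $x_i$. If $W$ is a subdivision of $K_{1,3}$, then $W\cup C$ is an ISK4. Otherwise $W$ is a triangle in $J$ with three paths to the $x_i$. Then $W\cup C$ is a subdivision of a prism.
\end{proof}

In particular, no vertex has exactly three neighbors on an induced cycle $C$. A vertex outside $C$ is \emph{heavy} on $C$ if it has at least four neighbors on $C$. Otherwise it has at most two, and we call it \emph{light} on $C$.

\begin{lemma}\label{lem:contract}
Let $G\in\cG$, and let $uv$ be an edge that lies in no triangle. Then $G/uv\in\cG$. The new vertex has degree $d(u)+d(v)-2$, and all other degrees are unchanged.
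\end{lemma}

\begin{proof}
The statement on degrees is clear. Suppose that $G/uv$ has an excluded induced subgraph $F$. It contains the new vertex $w$. In $G$, each neighbor of $w$ in $F$ is adjacent to exactly one of $u,v$. They are not all adjacent to the same one, since $G$ has no induced copy of $F$.

If $w$ has degree at most three in $F$, it follows that $G$ has an induced subdivision of $F$. Here $F$ is an ISK4, a prism or $K_{3,3}$, so this is impossible. Thus $F=K_{2,2,2}$, and the neighbors of $w$ in $F$ form an induced 4-cycle $C$. Neither $u$ nor $v$ has three neighbors on $C$, so both have two. Then $C\cup\{u,v\}$ is a prism or $K_{3,3}$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:degree}}

We prove four statements together. Statement (P3) is Theorem~\ref{thm:degree}.

\begin{proposition}
Every $G\in\cG$ has the following properties.
\begin{itemize}
\item[\textup{(P1)}] There do not exist a connected set $Z$, a vertex $t\notin N[Z]$ and a component $T$ of $G-N[Z]-t$ such that all of the following hold:
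\begin{itemize}
\item $T$ is a tree containing a neighbor of $t$;
\item $t$ is adjacent to every vertex of $N(T)\sm\{t\}$;
\item every vertex of $T$ has degree at least four in $G$, except possibly for one vertex of degree three.
\end{itemize}
\item[\textup{(P2)}] If $Z$ is connected and a component $R$ of $G-N[Z]$ contains a cycle, then $R$ contains a low vertex of $G$.
\item[\textup{(P3)}] If $G$ has at least two vertices, then it has at least two low vertices.
\item[\textup{(P4)}] Suppose that $V(G)$ is partitioned into sets $U$ and $S$, where $U$ is connected and has exactly one cycle $C$, and every vertex of $S$ is heavy on $C$ (possibly $S=\emptyset$). If all low vertices of $G$ lie on $C$, then there are at least three of them.
\end{itemize}
\end{proposition}

We use induction on $|V(G)|$. Fix $G\in\cG$, and assume that all four statements hold for all smaller graphs in $\cG$. We prove them for $G$ in the order listed.

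\subsection{Proof of (P1)}

Suppose that $Z,t,T$ exist. Root $T$ at its vertex of degree three in $G$ if there is one, and arbitrarily otherwise. Let $p$ be a neighbor of $t$ in $T$ farthest from the root, and let $B$ consist of $p$ and its descendants. Put
\[
S=N(B)\cap N(Z),\qquad H=G[B\cup S\cup\{t\}].
\]
The graph $H$ is smaller than $G$, since it avoids $Z$. In $H$, the vertex $p$ has degree at least three, the other vertices of $B$ have degree at least four, and the neighborhood of $t$ is $S\cup\{p\}$.

\begin{claim}\label{cl:once}
For distinct $c,d\in S$, no connected subset of $B$ containing $p$ has exactly one neighbor of $c$ and exactly one neighbor of $d$.
\end{claim}

\begin{proof}
A $Z$-link between $c$ and $d$ forms an induced cycle with $t$. Such a subset would be a tripod on this cycle, with ends $t,c,d$.
\end{proof}

In particular, $p$ has at most one neighbor in $S$, and so $B\neq\{p\}$. A leaf of $B$ other than $p$ has at least three neighbors in $S$. Hence $|S|\ge3$, and $t$ is not low in $H$.

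For $c\in S$, let $P_c$ be a shortest path in $B$ from $p$ to a neighbor of $c$. Choose $s\in S$ with $P_s$ longest. Then $s$ is not adjacent to $p$, and $D=P_s\cup\{s,t\}$ is an induced cycle.

Let $c\in S\sm\{s\}$. The path $P_c$ contains exactly one neighbor of $c$. By the choice of $s$ it contains at most one neighbor of $s$, so by Claim~\ref{cl:once} it contains none. If $c$ had no neighbor in $P_s$, then $P_c\cup P_s$ would contradict Claim~\ref{cl:once}. If $c$ had exactly one, then $P_s$ would contradict it. So $c$ has at least two neighbors in $P_s$. As $c$ is also adjacent to $t$, it is heavy on $D$.

Thus only $p$ and $s$ can be low in $H$, and by (P3) both are. If the edge $st$ were in no triangle of $H$, then by Lemma~\ref{lem:contract} the graph $H/st$ would be in $\cG$ and have only one low vertex, contrary to (P3). So $s$ has a neighbor in $S$. Since $s$ is low in $H$ and adjacent to $t$, it has exactly one neighbor in $B$. Therefore $D$ is the only cycle of the connected set $B\cup\{s,t\}$. The partition of $V(H)$ into $B\cup\{s,t\}$ and $S\sm\{s\}$ now contradicts (P4) for $H$. \qed

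\subsection{Proof of (P2)}

Choose a counterexample $(Z,R)$ in $G$ with $|Z|$ maximum. Put $S=N(R)$, so that $S\subseteq N(Z)$. Then
\begin{equation}\label{eq:hit}
\text{every vertex of $S$ has a neighbor on every cycle of $R$.}
\end{equation}
Indeed, suppose that $s\in S$ has no neighbor on some cycle of $R$. This cycle lies in a component of $G-N[Z\cup\{s\}]$ that is contained in $R$, which contradicts the choice of $Z$.

\begin{claim}\label{cl:meet}
Let $C$ be an induced cycle in $R$, and let $c,d\in S$ be distinct and light on $C$. Then $c$ and $d$ have a common neighbor on $C$.
\end{claim}

\begin{proof}
Suppose not. By \eqref{eq:hit}, each of $c,d$ has one or two neighbors on $C$. If both have two, then $C$ and a $Z$-link between $c$ and $d$ induce a subdivision of $K_{3,3}$ or of a prism. If exactly one has two, then $Z\cup\{c,d\}$ is a tripod on $C$. So $c$ has a unique neighbor $a$ on $C$, and $d$ has a unique neighbor $b\ne a$ on $C$.

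Let $X$ be the set of all vertices of $G$ that are heavy on $C$. Let $Y$ be the union of those components of $R\sm(X\cup N(c)\cup N(d))$ that meet $C$. Then $Y\cap C=C\sm\{a,b\}$. The set $Y\cup\{a\}$ contains no neighbor of $d$, so it is a forest by \eqref{eq:hit}. Likewise $Y\cup\{b\}$ is a forest. Thus each component of $Y$ is a tree with exactly one edge to $a$ and exactly one edge to $b$, and these are edges of $C$. Consequently $U=Y\cup\{a,b\}$ is connected, and $C$ is its only cycle.

We show that $N(Y)\subseteq X\cup\{a,b\}$. Suppose that $z$ is some other vertex of $N(Y)$. Then $z$ is light on $C$ and $z\notin\{c,d\}$. Moreover, either $z\in S$, or $z$ lies in $R$ and is adjacent to $c$ or $d$. Take a shortest path in $Y\cup\{z\}$ from $z$ to $Y\cap C$, and delete its last vertex to obtain a connected set $J$. The edges between $J$ and $C$ are those at $z$, together with exactly one more if $J\ne\{z\}$. Their ends on $C$ are distinct. Let $E$ be the set of these ends. It contains a vertex other than $a,b$, and $|E|\le3$. Since $J$ is not a tripod, $|E|\le2$.

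If $|E|=1$, then $J\cup Z\cup\{c,d\}$ is a tripod on $C$. So $|E|=2$. It is now enough to find $e\in\{c,d\}$ such that the neighbor of $e$ on $C$ is not in $E$ and $J\cup Z\cup\{e\}$ is connected, for this set is then a tripod on $C$. Note that $E$ contains at most one of $a,b$. So if $z\in S$, one of $c,d$ will do. Otherwise $z\in R$, and by symmetry $z$ is adjacent to $c$. If $a\notin E$, take $e=c$. If $a\in E$, then $z$ is adjacent to $a$, so $Y\cup\{a,z\}$ contains a cycle. By \eqref{eq:hit}, $z$ is adjacent to $d$, and we take $e=d$. This contradiction proves that $N(Y)\subseteq X\cup\{a,b\}$.

It follows that only $a$ and $b$ can be low in $G[U\cup X]$. This graph avoids $Z$, so it is smaller than $G$, and it contradicts (P4).
\end{proof}

Let $H=G[R\cup S]$, which is smaller than $G$. All low vertices of $H$ lie in $S$, and they are light on every induced cycle of $R$. By (P3) there are two such vertices, say $s$ and $s'$.

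\begin{claim}\label{cl:unique}
The vertices $s$ and $s'$ have at most one common neighbor in $R$.
\end{claim}

\begin{proof}
Otherwise let $P$ be a shortest path in $R$ joining two distinct common neighbors $t,t'$, and let $P^\circ$ be its interior. Let $D$ be the induced cycle formed by $t$ and a $Z$-link between $s$ and $s'$. Since $s$ and $s'$ are low in $H$, each has at most one neighbor in $P^\circ$. If neither has one, then $P-t$ is a tripod on $D$. If both have one, then $P^\circ$ is a tripod on $D$. So we may assume that $s$ has one and $s'$ has none. Then $s$ has three neighbors in $R$, so it is not adjacent to $s'$. Hence $s$ has exactly three neighbors on the induced cycle $P\cup\{s'\}$, a contradiction.
\end{proof}

By Claims~\ref{cl:meet} and~\ref{cl:unique}, $s$ and $s'$ have a unique common neighbor $t$ in $R$, and $t$ lies on every induced cycle of $R$. So $R-t$ is a forest.

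\begin{claim}\label{cl:complete}
The vertex $t$ is adjacent to every vertex of $S$.
\end{claim}

\begin{proof}
Fix an induced cycle $C$ in $R$. Suppose first that some $e\in S$ is light on $C$ and not adjacent to $t$. By Claim~\ref{cl:meet}, $e$ shares a neighbor on $C$ with $s$, and one with $s'$. By Claim~\ref{cl:unique} these two neighbors are distinct. So we can rename $s,s',e$ as $s_1,s_2,s_3$ and find distinct $t_1,t_2,t_3\in C$ such that
\[
N(s_i)\cap C=\{t_1,t_2,t_3\}\sm\{t_i\}\qquad(i=1,2,3).
\]

Suppose that two of the $t_i$ are nonadjacent, say $t_1$ and $t_3$. Let $P$ be the path of $C$ from $t_1$ to $t_3$ through $t_2$. Then $P-t_1$ is a tripod on the induced cycle formed by $t_1$ and a $Z$-link between $s_2$ and $s_3$. Hence $t_1t_2t_3$ is a triangle.

Let $W$ be a minimal connected subset of $Z\cup\{s_1,s_2,s_3\}$ containing $s_1,s_2,s_3$. If $W$ is the triangle $s_1s_2s_3$, then the $s_i$ and $t_i$ induce $K_{2,2,2}$. So by Lemma~\ref{lem:min} we may assume that $s_3$ has degree one in $W$. Then $W-s_3$ is a tripod on the triangle $s_3t_1t_2$, a contradiction.

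Thus every vertex of $S$ that is light on $C$ is adjacent to $t$. In particular, every low vertex of $H$ is adjacent to $t$. By (P2) for $H$, the graph $H-N_H[t]$ is a forest. A vertex of $S$ that is heavy on $C$ and not adjacent to $t$ would have at least two neighbors on the path $C\sm N[t]$, and so would lie on a cycle of this forest. This proves the claim.
\end{proof}

By Claim~\ref{cl:complete}, the set $Z$, the vertex $t$ and any component $T$ of $R-t$ contradict (P1). \qed

\subsection{Proof of (P3)}

Suppose that $G$ has at least two vertices and at most one low vertex. Let $r$ be a vertex of minimum degree, and put $A=N(r)$ and $F=G-N[r]$. By (P2), $F$ is a forest. It is nonempty, as otherwise $G$ would be complete and contain $K_4$. For $v\in F$, write $M(v)=N(v)\cap A$. We have
\begin{equation}\label{eq:edge}
|M(u)\cap M(v)|\le1\quad\text{for every edge $uv$ of $F$.}
\end{equation}
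Indeed, let $c,d$ be two vertices in the intersection. If they are adjacent, then $G$ contains $K_4$. Otherwise $u$ has exactly three neighbors on the induced cycle $rcvd$.

\medskip\noindent\textbf{Case 1: $|A|\le3$.}
No vertex of $F$ is low. So $F$ has no isolated vertex, $|A|=3$, and $M(v)=A$ for every leaf $v$ of $F$. Let $v$ be an end of a longest path of $F$, and let $u$ be its neighbor in $F$. By \eqref{eq:edge} there are distinct $c,d\in A\sm M(u)$. So $u$ has at least three neighbors in $F$, and by the choice of the path it is adjacent to a leaf $v'\ne v$. Then $\{u,v'\}$ is a tripod on the induced cycle formed by $v$ and an $\{r\}$-link between $c$ and $d$, a contradiction.

\medskip\noindent\textbf{Case 2: $|A|\ge4$.}
Now $G$ has no low vertex. Applying (P2) with $Z$ a single vertex shows that
\begin{equation}\label{eq:dom}
\text{every vertex outside a cycle of $G$ has a neighbor on that cycle.}
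\end{equation}
By induction $G-r$ has a low vertex, so $G$ has minimum degree four and $|A|=4$. Every edge of $G$ is in a triangle, since otherwise Lemma~\ref{lem:contract} gives a smaller graph in $\cG$ with no low vertex. Thus $A$ has no isolated vertex. It also has no triangle, so it is a matching of two edges, a 4-cycle, a path, or $K_{1,3}$.

For every $v\in F$ the following hold.
\begin{itemize}
\item[(a)] $M(v)$ meets every edge of $A$.
\item[(b)] If $xyz$ is an induced path in $A$ and $x,z\in M(v)$, then $y\in M(v)$.
\item[(c)] $M(v)$ has no three vertices $x,y,z$ that induce only the edge $xy$.
\end{itemize}
Here (a) is \eqref{eq:dom} for the triangles through $r$. If (b) or (c) fails, then $y$ has exactly three neighbors on the induced cycle $rxvz$.

Choose $v_0\in F$ with at most one neighbor in $F$, so that $|M(v_0)|\ge3$. If $A$ is a matching, then $v_0$ contradicts (c). If $A$ is a 4-cycle, then $M(v_0)=A$ by (b), and $A\cup\{r,v_0\}$ is $K_{2,2,2}$. If $A$ is a path, then by (a) and (b) every $M(v)$ contains its two middle vertices. So $F$ has no edge by \eqref{eq:edge}, and $M(v_0)=A$, which contradicts (c).

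Hence $A$ is $K_{1,3}$. By (a) and (b), its center $y$ is adjacent to all other vertices of $G$. So $G'=G-y$ is triangle-free and has minimum degree at least three. It has an induced 4-cycle $D$ through $r$ and $v_0$. The set $X=V(G')\sm D$ is nonempty. By \eqref{eq:dom}, each vertex of $X$ has one neighbor, or two opposite neighbors, on $D$.

Suppose that $x\in X$ has two neighbors on $D$. It has a neighbor $x'\in X$, and $x,x'$ have no common neighbor on $D$. So either $\{x,x'\}$ is a tripod on $D$, or $D\cup\{x,x'\}$ is $K_{3,3}$. Both are impossible.

So every vertex of $X$ has exactly one neighbor on $D$, which we call its label. Then $X$ has minimum degree at least two and contains a cycle $C$. Adjacent vertices of $C$ have different labels. Three consecutive vertices cannot have three different labels, as they would form a tripod on $D$. Thus only two labels occur on $C$. The other two vertices of $D$ have no neighbor on $C$, contrary to \eqref{eq:dom}. \qed

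\subsection{Proof of (P4)}

Suppose that (P4) fails for $U,S,C$. By (P3), $G$ has exactly two low vertices $r,b$, and both lie on $C$. If $|S|\le1$, then $U$ has no leaf, since a leaf would be a low vertex outside $C$. Then $U=C$ and all vertices of $C$ are low, a contradiction. So $|S|\ge2$.

For $s\in S$, let $Z_s$ be the component of $U\sm N(s)$ containing $r$, with $Z_s=\emptyset$ if $s$ is adjacent to $r$. Choose $m\in S$ with $|Z_m|$ maximum. Since $r$ has at most one neighbor in $S$, the set $Z_m$ is nonempty.

Orient $C$. We write $x^+$ and $x^-$ for the successor and predecessor of $x$, and use interval notation for the paths of $C$. As $m$ is heavy, it has four distinct neighbors $q',p',p,q$ on $C$, consecutive in this order among its neighbors on $C$, such that $r\in(p',p)$. The paths $(p,q]$ and $[q',p')$ are disjoint. After reversing the orientation if necessary, we may assume that
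\[
b\notin(p,q].
\]
Note that $Z_m\cap C=(p',p)$. The only edges from $Z_m$ to the rest of $C$ are $p^-p$ and $(p')^+p'$.

\begin{claim}\label{cl:reach}
Every $c\in S\sm\{m\}$ has a neighbor in $Z_m$.
\end{claim}

\begin{proof}
Otherwise $Z_m\subseteq Z_c$, so $Z_m=Z_c$, and $c$ is adjacent to both $p$ and $p'$. Let $D_0$ be the induced cycle $[p',p]\cup\{m\}$. Since $c$ does not have exactly three neighbors on $D_0$, it is not adjacent to $m$.

Both $c$ and $m$ have at least two neighbors in the path $(p,p')$. Let $L$ be a minimal subpath of $(p,p')$ containing a neighbor of each. It contains exactly one neighbor of each, so $L\ne(p,p')$. Hence there is at most one edge between $L$ and $\{p,p'\}$. If there is none, then $L\cup\{c\}$ is a tripod on $D_0$. If there is one, then $L$ is a tripod on the induced cycle $mpcp'$.
\end{proof}

Let $P=[p,q]$, and let $D$ be the induced cycle $P\cup\{m\}$, which may be a triangle. Let $F$ be the component of $U\sm\{p,q^+\}$ containing $q$. Thus $F$ consists of $(p,q]$ and the trees of $U$ hanging from it. It is a tree, it contains no low vertex of $G$, and it has no neighbor in $Z_m$. Let $K$ be the component of $F\sm(N(m)\sm\{q\})$ containing $q$. Then $(p,q]\subseteq K$.

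\begin{claim}\label{cl:heavy}
Every $c\in S\sm\{m\}$ with a neighbor in $K$ is heavy on $D$.
\end{claim}

\begin{proof}
Suppose that $c$ is light on $D$. Take a shortest path in $K\cup\{c\}$ from $c$ to $(p,q]$, and delete its last vertex $w$ to obtain a connected set $J$. The edges between $J$ and $D$ are those at $c$, together with one edge to $w$ if $J\ne\{c\}$. Their ends on $D$ are distinct. Let $E$ be the set of these ends. Then $w\in E$ and $|E|\le3$. Since $J$ is not a tripod, $|E|\le2$.

The only edge between $Z_m$ and $D$ is $p^-p$, and the only edge between $p'$ and $D$ is $p'm$. By Claim~\ref{cl:reach}, $J\cup Z_m$ is connected. So if $|E|=1$, then $J\cup Z_m\cup\{p'\}$ is a tripod on $D$. If $|E|=2$ and $p\notin E$, then $J\cup Z_m$ is a tripod on $D$. Therefore $E=\{p,w\}$. In particular, $c$ is adjacent to $p$ and not to $m$.

The path $Q=(q^+,p^-)$ contains $p'$ and has no neighbor in $P$. If $c$ has a neighbor in $Q$, let $L$ be a minimal subpath of $Q$ containing a neighbor of $c$ and a neighbor of $m$. Then $J\cup L$ is a tripod on $D$, with ends $p,w,m$. So $c$ has no neighbor in $Q$.

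Since $c$ has at least four neighbors on $C$ and at most two on $P$, it is adjacent to both $p^-$ and $q^+$. Now $Q\cup\{q^+,m\}$ is a tripod on the triangle $cp^-p$. Its three edges are $q^+c$, $mp$ and the edge from $Q$ to $p^-$. This is a contradiction.
\end{proof}

\begin{claim}\label{cl:adj}
Every $c\in S\sm\{m\}$ with a neighbor in $K$ is adjacent to $m$.
\end{claim}

\begin{proof}
Otherwise, by Claim~\ref{cl:heavy}, $c$ has at least two neighbors in $(p,q)$. Let $K_0$ be the component of $U\sm N(m)$ containing $(p,q)$, so that $K_0\subseteq K$. The graph $H=G[N[K_0]\cup\{m\}]$ contains $D$ and does not contain $r$. The graph $H-N_H[m]$ consists of $K_0$ and some vertices of $S\sm\{m\}$ with neighbors in $K_0$, and it has a cycle through $c$. None of its vertices is low in $H$: those in $K_0$ have the same degree as in $G$, and the others are heavy on $D$ by Claim~\ref{cl:heavy}. This contradicts (P2) for $H$.
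\end{proof}

Finally, let
\[
G'=G[Z_m\cup\{p\}\cup F\cup S].
\]
This graph does not contain $p'$, so it is smaller than $G$. From now on neighborhoods are taken in $G'$. Let $Z$ be the component of $G'-N[m]$ containing $Z_m$. Then $m\notin N[Z]$ and $N(Z)\subseteq N(m)$.

We have $N(K)\subseteq N[m]$. For vertices of $S\sm\{m\}$ this is Claim~\ref{cl:adj}, for vertices of $F$ it follows from the definition of $K$, and $p$ is adjacent to $m$. The connected set $Z$ therefore avoids $N(K)$. As it contains $r\notin K$, it also avoids $K$. In particular $q\notin N[Z]$.

Let $T$ be the component of $G'-N[Z]-m$ containing $q$. By Claim~\ref{cl:reach}, $N[Z]$ contains $S\sm\{m\}$. It also contains $Z_m\cup\{p\}$. So $T$ is a subtree of $F$. It contains the neighbor $q$ of $m$, and
\[
N(T)\sm\{m\}\subseteq N(Z)\subseteq N(m).
\]
The only edge of $G$ with an end in $F$ that is missing from $G'$ is $qq^+$. Hence, in $G'$, the vertex $q$ has degree at least three and all other vertices of $T$ have degree at least four. Thus $Z,m,T$ contradict (P1) for $G'$. \qed

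\medskip
This completes the induction and proves Theorem~\ref{thm:degree}.

\section{Proof of Theorem~\ref{thm:color}}

This reduction is known~\cite{LMT,Le}, and we include it for completeness.

A \emph{rich square} is a graph with an induced 4-cycle $C=u_1u_2u_3u_4$ whose deletion leaves at least two components, each of one of the following kinds:
\begin{itemize}
\item a single vertex adjacent to all of $C$;
\item a path whose interior has no neighbor in $C$, and whose two ends have as neighborhoods in $C$ either $\{u_1,u_2\}$ and $\{u_3,u_4\}$, or $\{u_1,u_4\}$ and $\{u_2,u_3\}$.
\end{itemize}
In particular, $K_{2,2,2}$ is a rich square. We use Lemmas~3.3, 6.1 and~7.2 of~\cite{LMT} in the following form (see also \cite[Section~2]{Le}).

\begin{theorem}[L\'ev\^eque, Maffray and Trotignon]\label{thm:LMT}
Let $G$ be ISK4-free.
\begin{enumerate}
\item If $G$ has an induced $K_{3,3}$, then $G$ is complete bipartite, is complete tripartite, or has a clique cutset.
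\item If $G$ has an induced prism or rich square, then $G$ is the line graph of a graph of maximum degree at most three, is a rich square, has a clique cutset, or has a cutset of two nonadjacent vertices.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
Let $G$ be a counterexample with the fewest vertices. Then $G$ is connected, has no clique cutset, and has minimum degree at least four.

Suppose that two nonadjacent vertices $a,b$ form a cutset. Partition the other vertices into nonempty sets $X_1,X_2$ with no edge between them. Since $G$ has no cutvertex, for $i=1,2$ there is an induced path $P_i$ from $a$ to $b$ with interior in $X_i$. Let $G_i$ be $G[X_i\cup\{a,b\}]$ with the edge $ab$ added. An ISK4 of $G_i$ would give an ISK4 of $G$, after replacing $ab$ by $P_{3-i}$ if it uses this edge. So $G_1$ and $G_2$ are ISK4-free, and by minimality they are 4-colorable. In both colorings $a$ and $b$ receive different colors. After permuting colors, the two colorings combine to a 4-coloring of $G$, a contradiction.

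By Theorem~\ref{thm:degree}, $G\notin\cG$. So by Theorem~\ref{thm:LMT}, $G$ is complete bipartite, complete tripartite, the line graph of a graph of maximum degree at most three, or a rich square. In the first two cases $G$ is 3-colorable. In the third it is 4-colorable by Vizing's theorem. In the last, use two colors on the 4-cycle and the other two on the paths that remain. This contradiction proves the theorem.
\end{proof}

\end{document}
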